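\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
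\DeclareMathOperator{\Mat}{Mat}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{Teo}{Theorem}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{Deff}[Teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\title{A modularity result for Anderson motives\\ over \'etale covers of Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ockle attached a motive to the cusp forms of a given weight on a Drinfeld modular curve $Y$. Its Galois representations are abelian, so most Drinfeld modules do not occur in it. His construction also makes sense for every finite \'etale cover $Y'$ of $Y$, and we determine exactly what occurs when $Y'$ varies.

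In weight $k+2$ one obtains the effective objects whose weights at infinity are at most $k/2$, and no others. In particular, every effective Anderson $A$-motive in generic characteristic is modular in this sense, on a geometrically connected cover, and every Drinfeld module of rank at least $2$ already occurs in weight $3$.

The proof constructs differential forms which are eigenvectors for the adjoint of the universal family. We deduce a divisibility for the Euler factors of Goss $L$-functions, and we write down the parametrization of a Drinfeld $\F_q[t]$-module of rank $2$ for $q\geq3$.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth, projective, geometrically irreducible curve over $\F_q$, with function field $Q$, and let $A\subseteq Q$ be the ring of functions which are regular outside a closed point $\infty$. In the arithmetic of $A$, Drinfeld modules take the place of elliptic curves, and Anderson's $A$-motives \cite{And86,HJ20} take the place of motives. They have periods, Galois representations and $L$-functions, all with values in characteristic $p$.

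Two features of the classical theory are missing from this picture. An $A$-motive is defined by semilinear algebra, with no reference to the cohomology of a variety. Moreover, while elliptic curves over $\mathbb{Q}$ are parametrized by modular curves, a general Drinfeld module is not attached to any Drinfeld modular form. In this paper we prove that both features are recovered if one allows all finite \'etale covers of a Drinfeld modular curve.

\subsubsection*{Motives of cusp forms.}

Let $K$ be a perfect field containing $Q$. By a \emph{Drinfeld modular curve} over $K$ we mean a geometrically connected component $Y$, defined over $K$, of a fine moduli scheme of Drinfeld $A$-modules of rank $2$ with level structure. For $A=\F_q[t]$ the curve $Y_1(t)$ is an example over any $K$. Let $\cM$ be the $A$-motive of the universal Drinfeld module.

Using the cohomology of crystals developed with Pink \cite{BP09}, B\"ockle studied in \cite{Boe02} the compactly supported cohomology $H^1_c(Y,\Sym^k\cM)$, and related it to the cusp forms of weight $k+2$ by an Eichler--Shimura isomorphism. He also found that Frobenius elements act through Hecke operators, so that the resulting Galois representations are abelian. For this reason, when Goss asked in \cite{Gos02} whether a Drinfeld module can be modular, the question concerned rank $1$.

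The same cohomology is defined for any finite \'etale cover $Y'\to Y$. In characteristic $0$, such covers are the modular curves of subgroups of finite index, and the corresponding motives were introduced by Scholl \cite{Sch85}. We work over the fraction field $Q_K$ of $K\otimes A$ (unadorned tensor products and products are over $\F_q$), and we call \emph{$\tau$-space} a finite-dimensional $Q_K$-vector space with a bijective Frobenius-semilinear operator $\tau$. An $A$-motive $M$ gives a $\tau$-space $M\otimes_{K\otimes A}Q_K$. After discarding its nilpotent part, $H^1_c(Y',\Sym^k\cM)$ gives a $\tau$-space $S_k(Y')$, which we call the \emph{motive of cusp forms of weight $k+2$ on $Y'$}. The definitions are recalled in Section \ref{sec coh}.

\subsubsection*{Modularity.}

A $\tau$-space is \emph{effective} if it has a $\tau$-stable $K\otimes A$-lattice. It has \emph{weight at most $w$} if the matrix of $\tau^n$ has degree at most $wn+O(1)$ at infinity. Our main result says that these two obvious constraints are the only ones.

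\begin{Teo}[Thm. \ref{teo main}]\label{Teo 1}
Let $Y$ be a Drinfeld modular curve over $K$, let $k\geq0$, and let $V$ be a $\tau$-space over $K$. The following are equivalent:
\begin{enumerate}
\item[(a)] $V$ is effective and has weight at most $k/2$;
\item[(b)] $V$ is a quotient of $S_k(Y')$ for some geometrically connected finite \'etale cover $Y'\to Y$ defined over $K$;
\item[(c)] $V$ is a subquotient of $S_k(Y')$ for some finite \'etale cover $Y'\to Y$.
\end{enumerate}
\end{Teo}

\begin{Cor}[Cor. \ref{cor all}]
Every effective Anderson $A$-motive over $K$ is, as a $\tau$-space, a quotient of a motive of cusp forms on a geometrically connected finite \'etale cover of $Y$. For the motive of a Drinfeld module of rank at least $2$, one can take cusp forms of weight $3$.
\end{Cor}

No purity or uniformizability is assumed. We prove the theorem for any family of Drinfeld modules of rank $r$ over an affine curve with nonzero Kodaira--Spencer class, with $k/r$ in place of $k/2$. Thus a single such family produces all effective $A$-motives by symmetric powers, \'etale pullback and cohomology.

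\subsubsection*{Eigenforms for the adjoint.}

Building on Poonen's duality \cite{Poo96}, Ferraro \cite{Fer25} described the period lattice of a Drinfeld module by means of eigenvectors for its adjoint; see also \cite{BaP26}. We follow the same principle for a family over a curve. Here the adjoint of the Frobenius is the Cartier operator $C$, as in Anderson's trace formula \cite{And00}.

\begin{Deff}[Def. \ref{def eigenform}]
Let $\cD(Y')$ be the module of linear maps $\Sym^k\cM\to\Omega_{Y'/K}\otimes A$, with the operator $\kappa(f)=C\circ f\circ\tau$. An \emph{eigenform with values in $V$} is an element of $V\otimes_{K\otimes A}\cD(Y')$ fixed by $\tau^{-1}\otimes\kappa$.
\end{Deff}

By taking residues at the cusps, an eigenform defines a morphism $S_k(Y')\to V$. To construct eigenforms, we first show that the images of the powers of $\kappa$ stabilize (Section \ref{sec stable}). This fails for constant families, and it is where the Kodaira--Spencer class is used. We then reduce the eigenform equation to a finite system, which we solve on a pullback of a Lang isogeny (Section \ref{sec main}).

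\subsubsection*{$L$-functions.}

When $M$ is defined over a global field, the theorem has a concrete consequence for its Goss $L$-function.

\begin{Teo}[Thm. \ref{teo L}]
Suppose that $Y$ and the effective $A$-motive $M$ are defined over a finite extension $K_0$ of $Q$. There are $k\geq0$ and a geometrically connected finite \'etale cover $Y'\to Y$ over $K_0$ such that, for almost all places $v$, the inverse of the Euler factor of $M$ at $v$ divides the $L$-polynomial of $\Sym^k\cM$ on the reduction of $Y'$ at $v$.
\end{Teo}

\subsubsection*{An explicit parametrization.}

In the simplest case the cover can be written down. Let $A=\F_q[t]$, let $\theta\in K$ be the image of $t$, and consider the family $\phi_t=\theta+s\tau+\tau^2$ over the affine line.

\begin{Prop}[Prop. \ref{prop explicit}]
Assume $q\geq3$, and let $\psi_t=\theta+a\tau+b\tau^2$ be a Drinfeld module over $K$. The equations
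\[
y=y^{q^2}+as^{q-2}y^q+s^{q-1}z^q,\qquad z=z^{q^2}+b^{1/q}s^{q-1}y^q
\]
define a finite \'etale cover of the affine line. The map sending a rational function $x$ on the cover to the sum of the residues of $xy\,ds$ at the cusps is surjective onto $K$, and it transforms $\phi_t$ into $\psi_t$.
\end{Prop}

\subsubsection*{Scope of the result and related work.}

Theorem \ref{Teo 1} is closer to Belyi's theorem \cite{Bel79} than to the modularity of elliptic curves, and it falls short of modularity in the strict sense. In characteristic $p$, a finite \'etale cover of $Y$ need not come from a subgroup of $\GL_2(A)$, and we do not claim that ours do. They come with no Hecke operators. In particular, we do not answer Goss's question for congruence subgroups, nor its variant for subgroups of finite index. A different approach to modularity, through Mellin transforms, is proposed by Gezmi\c{s} and Green in \cite{GG26}.

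Two ingredients have well-known models. The stabilization in Section \ref{sec stable} is suggested by the corresponding theorem for coherent Cartier modules (see \cite{BB11}), which does not apply here because $\kappa$ moves the primes of $K\otimes A$. Pulling back a Lang isogeny to obtain \'etale covers of an affine curve is a device of Nori \cite{Nor94}.

\section{$\tau$-modules and their cohomology}\label{sec coh}

In this section and the next, $K$ is any perfect field with an $\F_q$-algebra homomorphism $\iota:A\to K$.

\subsection{Basic definitions}

For an $\F_q$-algebra $S$ we set $A_S\coloneqq S\otimes A$, and we denote by $\sigma$ the endomorphism $x\otimes a\mapsto x^q\otimes a$. We use the same letter for the corresponding endomorphism of $\Spec S\times X$. The ring $A_K$ is a Dedekind domain with fraction field $Q_K$, and $\sigma$ is an automorphism of both.

Let $\p$ be the kernel of the map $A_K\to K$ induced by $\iota$, and set $\p_i\coloneqq\sigma^i(\p)$ for $i\in\Z$. These are maximal ideals with residue field $K$. Since $\p_i$ contains $1\otimes a-\iota(a)^{q^i}\otimes1$ for all $a\in A$, they are pairwise distinct if $\iota$ is injective.

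Let $d_\infty$ be the degree of $\infty$, let $\pi\in Q$ be a uniformizer at $\infty$, and let $\cO_\infty\subseteq Q_K$ be the semilocal ring of $X_K$ at the points above $\infty$.

\begin{Def}
A \emph{$\tau$-module} over $S$ is a finitely generated projective $A_S$-module $M$ with a $\sigma$-linear map $\tau:M\to M$ whose linearization $\sigma^*M\to M$ is injective. A $\tau$-module over $K$ is an \emph{effective Anderson $A$-motive} if $M/\tau M$ is killed by a power of $\p$.
\end{Def}

\begin{Def}
A \emph{$\tau$-space} over $K$ is a finite-dimensional $Q_K$-vector space $V$ with a bijective $\sigma$-linear map $\tau$. It is \emph{effective} if $V=M\otimes_{A_K}Q_K$ for some $\tau$-module $M$. It has \emph{weight at most $w$} if, for some $\cO_\infty$-lattice $L\subseteq V$ and some integer $c$,
\[
\tau^nL\subseteq\pi^{-\lceil wn/d_\infty\rceil-c}L\quad\text{for all }n\geq0.
\]
\end{Def}

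\begin{oss}\label{oss weight}
Any two lattices are commensurable, so the last condition does not depend on $L$, and it suffices to check it when $n$ runs over the multiples of a fixed positive integer. Every $\tau$-space has weight at most $w$ for some $w$. By intersecting and projecting lattices, we see that effectivity and the bound on the weight pass to subquotients.
\end{oss}

We use the following facts about the motive of a Drinfeld module. They are part of Drinfeld's description of Drinfeld modules as elliptic sheaves.

\begin{teo}[{\cite{Dri77}; see also \cite{BS97}}]\label{teo Drinfeld}
Let $\phi$ be a Drinfeld $A$-module of rank $r$ over a $K$-algebra $R$, with characteristic map induced by $\iota$, and set $e\coloneqq rd_\infty$. Its motive $\cM$ is a $\tau$-module of rank $r$ over $R$, and the cokernel of $\sigma^*\cM\to\cM$ is an invertible $R$-module killed by $\p$.

Moreover, $\cM$ extends to a vector bundle $\ol\cM$ on $\Spec R\times X$ such that $\tau^e$ extends to a map $\sigma^{e*}\ol\cM\to\ol\cM(\infty)$ which is an isomorphism along $\Spec R\times\infty$.
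\end{teo}

In particular, the motive of a Drinfeld module of rank $r$ over $K$ has weight at most $1/r$.

\subsection{The motive of cusp forms}

Let $Y=\Spec R$ be a smooth connected affine curve over $K$, let $\phi$ be a Drinfeld module of rank $r$ over $R$, and fix $k\geq0$. With the notation of Theorem \ref{teo Drinfeld}, we set
\[
\cN\coloneqq\Sym^k\cM,\qquad\ol\cN\coloneqq\Sym^k\ol\cM.
\]
The cokernel of $\sigma^*\cN\to\cN$ is killed by $\p^k$, and $\tau^e:\sigma^{e*}\ol\cN\to\ol\cN(k\infty)$ is an isomorphism away from the fibres of $Y\times X\to X_K$ over $\p_0,\dots,\p_{e-1}$.

Let $Y'=\Spec R'$ be a finite \'etale cover of $Y$, and let $F'$ be the total ring of fractions of $R'$. The \emph{cusps} are the points of the smooth compactification of $Y'$ which do not lie on $Y'$. Let $\cO'\subseteq F'$ be the semilocal ring at the cusps and $\m$ its radical. We write $\cN_{R'}$ and $\cN_{F'}$ for the base changes of $\cN$.

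\begin{Def}
A \emph{boundary lattice} is a finitely generated $A_{\cO'}$-submodule $\cF\subseteq\cN_{F'}$ such that $F'\cF=\cN_{F'}$ and $\tau\cF\subseteq\m\cF$. We set
\[
H(\cF)\coloneqq\cN_{F'}/(\cN_{R'}+\cF),
\]
and we define $S_k(Y')$ as the quotient of $H(\cF)\otimes_{A_K}Q_K$ by the subspace of the elements killed by a power of $\tau$.
\end{Def}

\begin{oss}
If $\cF_0$ is any finitely generated $A_{\cO'}$-submodule which spans $\cN_{F'}$, then $\m^c\cF_0$ is a boundary lattice for $c\gg0$. The pair $(\cN_{R'},\cF)$ defines a coherent sheaf on the product of the compactified curve with $\Spec A$. This sheaf represents the extension by zero of the crystal $\cN_{R'}$, and $H(\cF)$ is its first cohomology group. Hence $H(\cF)$ represents $H^1_c(Y',\cN)$ in the sense of \cite{BP09}, which is the object used in \cite{Boe02}.
\end{oss}

\begin{prop}\label{prop necessary}
The space $S_k(Y')$ does not depend on $\cF$. It is an effective $\tau$-space of weight at most $k/r$.
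\end{prop}

\begin{proof}
The sum of two boundary lattices is a boundary lattice. If $\cF\subseteq\cF'$, then $\tau^n\cF'\subseteq\m^n\cF'\subseteq\cF$ for $n\gg0$, so the kernel of the surjection $H(\cF)\to H(\cF')$ is killed by a power of $\tau$. This proves the first assertion.

For $m\geq0$ set $B_m\coloneqq H^0(X,\cO(m\infty))\subseteq A$ and $\Gamma_m\coloneqq H^0(Y\times X,\ol\cN(m\infty))\subseteq\cN$. Since $\infty$ is ample, $\bigoplus_m\Gamma_m$ is finitely generated over $R\otimes\bigoplus_mB_m$. Hence there are $m_0$ and $n_1,\dots,n_l\in\Gamma_{m_0}$ such that
\[
\Gamma_m\subseteq\sum_j(R\otimes B_m)n_j\quad\text{for all }m.
\]
Choose $c$ with $\m^cn_j\subseteq\cF$ for all $j$. The space $F'/(R'+\m^c)$ has finite dimension over $K$, so the same holds for the image $H_0$ of $\sum_jF'n_j$ in $H(\cF)$. The image of $F'\Gamma_m$ is contained in $B_mH_0$.

As $\cN=\bigcup_m\Gamma_m$, it follows that $H_0$ generates $H(\cF)$ over $A_K$. Thus $S_k(Y')$ has finite dimension. The map $\tau$ is injective on it, hence bijective, and the image of $H(\cF)$ is a $\tau$-stable lattice.

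Finally, $\tau^{en}\Gamma_{m_0}\subseteq\Gamma_{m_0+kn}$, so $\tau^{en}H_0\subseteq B_{m_0+kn}H_0$. The $\cO_\infty$-lattice $L$ generated by $H_0$ therefore satisfies $\tau^{en}L\subseteq\pi^{-kn-m_0}L$. Since $e=rd_\infty$, the weight is at most $k/r$.
\end{proof}

\section{Eigenforms for the adjoint}\label{sec eigen}

\subsection{The adjoint of $\tau$}

Write $\Omega\coloneqq\Omega_{R/K}$ and $\Omega'\coloneqq\Omega_{R'/K}=\Omega\otimes_RR'$. Let $C$ be the iterate of the Cartier operator which satisfies $C(h^q\omega)=hC(\omega)$. It commutes with localization and \'etale pullback, and it kills exact forms. If $s$ is a uniformizer at a closed point, then
\[
C^n(s^ids)=0\ \text{ for }0\leq i<q^n-1,\qquad C^n(s^{q^n-1}ds)=ds.
\]
For a rational form $\omega$ on $Y'$ we set $\Res(\omega)\coloneqq\sum_z\tr_{K(z)/K}\res_z(\omega)$, where $z$ runs over the cusps. Then $\Res(\omega)=\Res(C\omega)^q$. We extend $C$ and $\Res$ by $A$-linearity.

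\begin{Def}
We set $\cD(Y')\coloneqq\Hom_{A_{R'}}(\cN_{R'},\Omega'\otimes A)$ and $\cD\coloneqq\cD(Y)$, so that $\cD(Y')=\cD\otimes_RR'$. The \emph{adjoint} of $\tau$ is the operator
\[
\kappa:\cD(Y')\to\cD(Y'),\qquad\kappa(f)\coloneqq C\circ f\circ\tau.
\]
\end{Def}

We have $\kappa(\sigma(x)f)=x\kappa(f)$ for all $x\in A_{R'}$. In particular, $\kappa$ sends submodules to submodules.

For a vector bundle $\cE$ on an open subset of $Y\times X$, consider the map
\[
C^n_\cE:\Omega\otimes_R\sigma^{n*}\cE\to\Omega\otimes_R\cE,\qquad\omega\otimes\sigma^{n*}\lambda\mapsto C^n(\omega)\otimes\lambda.
\]
The operator $\kappa^n$ on $\cD$ is the composition of the linear map
\begin{equation}\label{eq factor}
\cD\to\Omega\otimes_R\sigma^{n*}\cN^\vee,\qquad f\mapsto f\circ\tau^n,
\end{equation}
with $C^n_{\cN^\vee}$. Wherever the linearization of $\tau^n$ is invertible, \eqref{eq factor} is an isomorphism.

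\begin{lemma}\label{lemma Cartier}
For $n\geq1$ the map $C^n_\cE$ is surjective, and its kernel generates $\Omega\otimes_R\sigma^{n*}\cE$ as a sheaf of modules. For $h\in R\setminus\{0\}$ and $n$ large in terms of $h$, the restriction of $C^n_\cE$ to $h\Omega\otimes_R\sigma^{n*}\cE$ is still surjective.
\end{lemma}

\begin{proof}
The kernel contains the sections $dx\otimes\sigma^{n*}\lambda$ with $x\in R$, and these generate. Suppose that $q^n$ exceeds all the orders of vanishing of $h$. At a closed point of $Y$ with uniformizer $s$, the form $s^{q^n-1}ds$ belongs to the stalk of $h\Omega$ and is sent to the generator $ds$. Hence $C^n(h\Omega)=\Omega$, which gives both surjectivity statements.
\end{proof}

\subsection{From eigenforms to quotients}

Let $V$ be a $\tau$-space, with dual $Q_K$-vector space $V^\vee$. Both $\tau^{-1}$ and $\kappa$ are $\sigma^{-1}$-linear over $A_K$, so the operator
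\[
\beta\coloneqq\tau^{-1}\otimes\kappa\quad\text{on}\quad V\otimes_{A_K}\cD(Y')
\]
is well defined. It satisfies $\beta(y^qf)=y\beta(f)$ for all $y\in R'$. For $\lambda\in V^\vee$ we write $\lambda(f)$ for $(\lambda\otimes1)(f)\in Q_K\otimes_{A_K}\cD(Y')$.

\begin{Def}\label{def eigenform}
An \emph{eigenform on $Y'$ with values in $V$} is an element $f\in V\otimes_{A_K}\cD(Y')$ such that $\beta f=f$. It is \emph{nondegenerate} if $\lambda(f)\neq0$ for all $\lambda\in V^\vee\setminus\{0\}$.
\end{Def}

\begin{prop}\label{prop residue}
If there is a nondegenerate eigenform on $Y'$ with values in $V$, then $V$ is a quotient of $S_k(Y')$.
\end{prop}

\begin{proof}
For $g\in\cD(Y')$ and $x\in\cN_{F'}$ set $\langle g,x\rangle\coloneqq\Res(g(x))\in A_K$. This pairing is $A_K$-bilinear, and
\begin{equation}\label{eq adjoint}
\langle g,\tau x\rangle=\sigma\big(\Res(C(g(\tau x)))\big)=\sigma(\langle\kappa g,x\rangle).
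\end{equation}
If $g\neq0$, then $\langle g,\cdot\rangle\neq0$. Indeed, choose $x$ with $g(x)=\sum_i\omega_i\otimes a_i$, where the $a_i$ are $\F_q$-linearly independent and $\omega_1\neq0$. Every component of $Y'$ has a cusp, so by weak approximation there is $h\in F'$ with $\Res(h\omega_1)\neq0$. Then $\langle g,hx\rangle\neq0$.

For $f=\sum_im_i\otimes g_i\in V\otimes_{A_K}\cD(Y')$ define
\[
\rho_f:\cN_{F'}\to V,\qquad\rho_f(x)\coloneqq\sum_i\langle g_i,x\rangle m_i.
\]
This map vanishes on $\cN_{R'}$ by the residue theorem. It vanishes on $\m^c\cF$ for $c\gg0$, because the forms $g_i(x)$ are then regular at the cusps. Replacing $\cF$ with $\m^c\cF$, we get a linear map $H(\cF)\otimes_{A_K}Q_K\to V$.

By \eqref{eq adjoint} we have $\rho_f\circ\tau=\tau\circ\rho_{\beta f}$. If $f$ is an eigenform, $\rho_f$ commutes with $\tau$, and it factors through $S_k(Y')$ because $\tau$ is injective on $V$. If $\lambda\in V^\vee$ kills the image of $\rho_f$, then $\lambda(f)$ pairs trivially with $\cN_{F'}$, so $\lambda(f)=0$. Hence $\rho_f$ is surjective when $f$ is nondegenerate.
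\end{proof}

\section{The stable image of the adjoint}\label{sec stable}

In this section and the next we assume that $\iota$ is injective. Let $F$ be the fraction field of $R$, and fix a nonzero $K$-linear derivation $\partial$ of $F$. Since $K$ is perfect, the kernel of $\partial$ is $F^p$.

\subsection{The Kodaira--Spencer class}

Over $F$ we can write $\phi:A\to F[\tau]$. We let $\partial$ act on $F[\tau]$ through the coefficients. Consider the ring of dual numbers $F[\varepsilon]$ and the two $K$-algebra homomorphisms $j,\delta:F\to F[\varepsilon]$ given by $j(x)=x$ and $\delta(x)=x+\varepsilon\partial x$.

\begin{Def}\label{def KS}
We say that $\phi$ has \emph{nonzero Kodaira--Spencer class} if there is no $c\in F$ such that $\partial\phi_a=c\cdot(\phi_a-\iota(a))$ for all $a\in A$.
\end{Def}

\begin{oss}\label{oss KS}
For $u\in F[\tau]$, the identity $\delta(\phi_a)(1+\varepsilon u)=(1+\varepsilon u)j(\phi_a)$ is equivalent to $\partial\phi_a=u\phi_a-\iota(a)u$. For nonconstant $a$, comparing degrees in $\tau$ forces $u\in F$. So the definition says that $\delta(\phi)$ and $j(\phi)$ are not conjugate by any element of $1+\varepsilon F[\tau]$.

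This holds for the universal family on a Drinfeld modular curve. Indeed, the torsion of $\phi$ is \'etale, so such an isomorphism would respect the level structures. The two points $\delta,j\in Y(F[\varepsilon])$ would then coincide, which they do not.
\end{oss}

Let $\cM_F\coloneqq\cM\otimes_RF$. Each $\cM_F/\p_i\cM_F$ is an $F$-vector space of dimension $r$, and we fix a basis of it. The operator $\tau$ induces a $q$-linear map $\cM_F/\p_{i-1}\cM_F\to\cM_F/\p_i\cM_F$. By Theorem \ref{teo Drinfeld}, its matrix is invertible for $i\neq0$. For $i=0$ it is a matrix $U$ of rank $r-1$.

\begin{lemma}\label{lemma line}
If $\phi$ has nonzero Kodaira--Spencer class, the line $\ker U\subseteq F^r$ is not spanned by a vector with entries in $F^p$.
\end{lemma}

\begin{proof}
Let $\cM_\delta$ and $\cM_j$ be the base changes of $\cM_F$ along $\delta$ and $j$. Since $\varepsilon^q=0$, we have $\delta(x)^q=j(x)^q$ for all $x\in F$. Hence $\sigma^*\cM_\delta$ and $\sigma^*\cM_j$ are the same module $P$, and we have injective linear maps $\tau_\delta:P\to\cM_\delta$ and $\tau_j:P\to\cM_j$ which agree modulo $\varepsilon$.

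The image of $\tau_\delta$ contains $\p\cM_\delta$, and $\tau_\delta^{-1}(\p\cM_\delta)$ is the preimage in $P$ of $\ker\delta(U)\subseteq P/\p P$. The same holds for $j$. Suppose that $\ker U$ is spanned by a vector with entries in $F^p$. Then $\ker\delta(U)=\ker j(U)$, and $\tau_j\tau_\delta^{-1}$ is an isomorphism $\p\cM_\delta\to\p\cM_j$. Since $\p$ is an invertible ideal, it extends to an isomorphism $h:\cM_\delta\to\cM_j$ with $h\tau_\delta=\tau_j$.

The map $h$ is the identity modulo $\varepsilon$, so $\sigma^*h$ is the identity of $P$, and $h$ commutes with $\tau$. Both modules are $F[\varepsilon][\tau]$ as left modules over this ring. Thus $h$ is the right multiplication by an element $1+\varepsilon u$, and its $A$-linearity means that $\delta(\phi_a)(1+\varepsilon u)=(1+\varepsilon u)j(\phi_a)$ for all $a$. This contradicts Remark \ref{oss KS}.
\end{proof}

\subsection{Stabilization}

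Until the end of Section \ref{sec main}, we assume that $\phi$ has nonzero Kodaira--Spencer class.

\begin{lemma}\label{lemma injective}
If $n\geq1$ and $q^n>k$, the $q^n$-linear map $\tau^n:\cN_F/\p_{-n}\cN_F\to\cN_F/\p\cN_F$ is injective.
\end{lemma}

\begin{proof}
The matrix of $\tau^n:\cM_F/\p_{-n}\cM_F\to\cM_F/\p\cM_F$ has the form $UT$, where $T$ is invertible and has entries in $F^q$. By Lemma \ref{lemma line}, its kernel is a line which is not defined over $F^p$. Up to permuting the basis $x_1,\dots,x_r$, it is spanned by
\[
\ell=x_1+c_2x_2+\dots+c_rx_r,\qquad\text{with }c_i\notin F^p\text{ for some }i.
\]
An element $m\in\cN_F/\p_{-n}\cN_F$ is a homogeneous polynomial of degree $k$ in $x_1,\dots,x_r$. Let $m'$ be obtained by raising its coefficients to the power $q^n$. Then $\tau^nm=\Sym^k(UT)(m')$, and this vanishes if and only if $\ell$ divides $m'$.

In that case $m'$, as a polynomial in $x_1$ over the field $F^{q^n}(x_2,\dots,x_r)$, vanishes at $\xi\coloneqq-\sum_{i\geq2}c_ix_i$. The power $\xi^{p^b}$ lies in this field only if $c_i^{p^b}\in F^{q^n}$ for all $i$, which requires $p^b\geq q^n$. So $\xi$ is purely inseparable of degree $q^n>k$, and $m'=0$.
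\end{proof}

\begin{prop}\label{prop stable}
There are $n_0\geq1$ and an $A_R$-submodule $\cD_0\subseteq\cD$ such that
\[
\kappa(\cD_0)=\cD_0\qquad\text{and}\qquad(\p_{-1}\cdots\p_{-n_0})^k\cD\subseteq\cD_0.
\]
\end{prop}

\begin{proof}
For $n=1$, the cokernel of \eqref{eq factor} is killed by $\p^k$. By Lemma \ref{lemma Cartier} we get $\kappa\cD\supseteq\p_{-1}^k\cD$, and by induction
\begin{equation}\label{eq cotorsion}
\kappa^n\cD\supseteq(\p_{-1}\cdots\p_{-n})^k\cD.
\end{equation}
It remains to show that the descending sequence $(\kappa^n\cD)_n$ is eventually constant.

We denote by a subscript the localization at a maximal ideal $\q$ of $A_K$. We have $(\kappa^n\cD)_\q=\kappa^n(\cD_{\sigma^n\q})$. For $\q\neq\p$, the map \eqref{eq factor} with $n=1$ is an isomorphism at $\q$, so $\kappa(\cD_\q)=\cD_{\sigma^{-1}\q}$. As the $\p_i$ are distinct, we deduce that
\[
(\kappa^n\cD)_\q=\begin{cases}\kappa^i(\cD_\p)&\text{if }\q=\p_{-i}\text{ with }1\leq i\leq n,\\ \cD_\q&\text{otherwise.}\end{cases}
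\]
Hence it suffices to prove that $\kappa^i(\cD_\p)=\cD_{\p_{-i}}$ for all large $i$.

Fix $n\geq1$ with $q^n>k$, and set $E\coloneqq\cD_{\p_{-n}}/\kappa^n(\cD_\p)$. By \eqref{eq cotorsion}, $E$ is killed by $\p_{-n}^k$, so it is finitely generated over $R$. We claim that $E\otimes_RF=0$. By Nakayama's lemma, it is enough to show that the map
\[
\Hom_F(\cN_F/\p\cN_F,\Omega_{F/K})\to\Hom_F(\cN_F/\p_{-n}\cN_F,\Omega_{F/K}),\qquad f\mapsto C^n\circ f\circ\tau^n,
\]
is surjective. Its image is an $F$-subspace. If it were proper, there would be $m\neq0$ such that $C^n(f(\tau^nm))=0$ for all $f$. Since $C^n\neq0$, this would force $\tau^nm=0$, against Lemma \ref{lemma injective}.

Thus $\kappa^n(\cD_\p)\supseteq h\cD_{\p_{-n}}$ for some $h\in R\setminus\{0\}$. For every $i\geq1$ the linearization of $\tau^i$ is invertible at $\p_{-n}$. By Lemma \ref{lemma Cartier}, for all large $i$ we obtain
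\[
\kappa^{n+i}(\cD_\p)\supseteq\kappa^i(h\cD_{\p_{-n}})=\cD_{\p_{-n-i}}.\qedhere
\]
\end{proof}

\section{Proof of the modularity theorem}\label{sec main}

Fix an effective $\tau$-space $V$ of weight at most $k/r$, and an element $s\in R$ with $s\notin F^p$. Recall that $e=rd_\infty$.

\subsection{Reduction to a finite system}

The $R$-module $V\otimes_{A_K}\cD$ has infinite rank if $V\neq0$. The next proposition selects a finite part of it in which the equation $\beta f=f$ can be solved.

\begin{prop}\label{prop finite}
There is a finite subset $B\subseteq V\otimes_{A_K}\cD$ with the following properties:
\begin{enumerate}
\item[(i)] $B$ and $\beta^e(B)$ generate the same $R$-module;
\item[(ii)] for all $\lambda\in V^\vee\setminus\{0\}$ there is $v\in B$ such that $sv\in B$ and $\lambda(\beta^ev)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a vector bundle in $V$.} Let $\cD_0$ and $n_0$ be as in Proposition \ref{prop stable}, and set $\Sigma\coloneqq\{\p_i\mid-n_0\leq i<e\}$. Choose a $\tau$-stable $A_K$-lattice $M\subseteq V$. Replacing $M$ with $\tau^iM$ moves the finite support of $M/\tau^eM$ by $\sigma^i$. The elements of $\Sigma$ have infinite orbit under $\sigma$, so we may assume that this support does not meet $\Sigma$.

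Let $L_0\subseteq V$ be an $\cO_\infty$-lattice. By the assumption on the weight, $L\coloneqq\sum_{n\geq0}(\pi^k\tau^e)^nL_0$ is a lattice, and it satisfies $\pi^k\tau^eL\subseteq L$. Let $\ol M$ be the vector bundle on $X_K$ given by $M$ and $L$, and let $\ol M^-$ be the one given by $\tau^{-e}M$ and $\tau^{-e}L$. Then
\[
\tau^e:\sigma^{e*}\ol M^-\xrightarrow{\ \sim\ }\ol M,\qquad\ol M\subseteq\ol M^-(k\infty).
\]

\emph{Step 2: two surjections of sheaves.} On $Y\times X$, let $\ol\cD_0\subseteq\Omega\otimes_R\ol\cN^\vee$ be the coherent subsheaf which is given by $\cD_0$ over $\Spec A$ and is the whole sheaf along $Y\times\infty$. Pull back $\ol M$ and $\ol M^-$ to $Y\times X$, and set, with tensor products over $\cO_{Y\times X}$,
\[
\cH\coloneqq\ol M\otimes\ol\cD_0\ \subseteq\ \cH^-\coloneqq\ol M^-\otimes\ol\cD_0(k\infty).
\]
Let $Z\subseteq Y\times X$ be the union of the fibres over $\Sigma$. Outside $Z$ we have $\ol\cD_0=\Omega\otimes_R\ol\cN^\vee$, and $\tau^e:\sigma^{e*}\ol\cN\to\ol\cN(k\infty)$ is an isomorphism. By \eqref{eq factor}, outside $Z$ we can therefore identify
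\begin{equation}\label{eq local}
\cH=\Omega\otimes_R\sigma^{e*}\cE,\qquad\beta^e=C^e_\cE,\qquad\text{where }\cE\coloneqq\ol M^-\otimes\ol\cN^\vee(k\infty).
\end{equation}

The operator $\beta^e$ defines a surjective map of coherent sheaves $\sigma^e_*\cH\to\cH^-$. Over $\Spec A$ this holds because $\kappa\cD_0=\cD_0$, and along $Y\times\infty$ it follows from \eqref{eq local} and Lemma \ref{lemma Cartier}. Let $\cV\subseteq\sigma^e_*\cH$ be the preimage of $\cH$. We claim that both maps
\begin{equation}\label{eq two}
\beta^e:\cV\to\cH,\qquad\sigma^{e*}\cV\to\cH
\end{equation}
are surjective, where the second one is adjoint to the inclusion of $\cV$.

The first map is surjective by construction. The second is surjective outside $Z$, because $\cV$ contains the kernel of $\beta^e$, which generates $\cH$ there by \eqref{eq local} and Lemma \ref{lemma Cartier}. Now let $z$ be a point of $Z$, lying over $\q\in\Sigma$. Its image under the morphism $\sigma^e$ lies over the ideal $\sigma^{-e}(\q)$, where $\tau^{-e}M$ and $M$ agree by Step 1. Near that image we have $\cV=\sigma^e_*\cH$. The map $\sigma^{e*}\sigma^e_*\cH\to\cH$ is surjective because $\sigma^e$ is affine, and the claim follows.

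\emph{Step 3: global sections.} For $m\geq0$ set
\[
W_m\coloneqq H^0(Y\times X,\cH(m\infty)),\qquad W'_m\coloneqq\{v\in W_m\mid\beta^ev\in W_m\}.
\]
The $W_m$ are finitely generated $R$-modules, with union $M\otimes_{A_K}\cD_0$. Since $\sigma^*\cO(\infty)=\cO(\infty)$, the set $W'_m$ is $H^0(\cV(m\infty))$. By flat base change along the Frobenius of $R$, the module $H^0(\sigma^{e*}\cV(m\infty))$ is generated by the pullbacks of the elements of $W'_m$. By Serre's vanishing theorem, for $m\gg0$ the maps \eqref{eq two}, twisted by $m\infty$, are surjective on global sections. This means that
\begin{equation}\label{eq W}
\beta^e(W'_m)=W_m\qquad\text{and}\qquad R\cdot W'_m=W_m.
\end{equation}

The operator $\beta^e$ maps the submodule $\tau^eM\otimes_{A_K}\cD_0$ onto $M\otimes_{A_K}\cD_0$. Choose $u_1,\dots,u_l$ in this submodule such that the $\beta^eu_i$ generate $M\otimes_{A_K}\cD_0$ over $A_R$. Take $m$ so large that \eqref{eq W} holds and that $W'_m$ contains all the $u_i$ and $su_i$. By \eqref{eq W}, these elements lie in a finite set $B\subseteq W'_m$ such that both $B$ and $\beta^e(B)$ generate $W_m$. This gives (i). A nonzero $\lambda\in V^\vee$ does not kill $M\otimes_{A_K}\cD_0$, so $\lambda(\beta^eu_i)\neq0$ for some $i$. This gives (ii).
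\end{proof}

\subsection{A group scheme of eigenforms}

Let $B$ be as in Proposition \ref{prop finite}. List the elements $\beta^iv$, for $v\in B$ and $0\leq i<e$, in a row $\mathbf v=(v_1,\dots,v_N)$. By property (i), the entries of $\mathbf v$ and those of $\beta\mathbf v=(\beta v_1,\dots,\beta v_N)$ generate the same $R$-module $W$.

If two rows $\mathbf u,\mathbf u'$ of the same length generate the same module, elementary operations transform $(\mathbf u,0)$ into $(\mathbf u,\mathbf u')$, then into $(0,\mathbf u')$, and finally into $(\mathbf u',0)$. So, after appending zeros to $\mathbf v$, we may assume that
\[
\beta\mathbf v=\mathbf vg\quad\text{for some }g\in\GL_N(R).
\]
The module $W$ is finitely generated and torsionfree, hence projective. Therefore
\[
P\coloneqq\{c\in R^N\mid\mathbf vc=0\}
\]
is a direct summand of $R^N$, and defines a vector subbundle $\cP\subseteq\Aff^N_Y$.

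For a column $y$, write $y^{(1)}$ for the column of the $q$-th powers of its entries. The map $y\mapsto y^{(1)}-gy$ is a finite endomorphism of $\Aff^N_Y$, and it is \'etale because $g$ is invertible.

\begin{Def}
We denote by $\cG\subseteq\Aff^N_Y$ the preimage of $\cP$ under $y\mapsto y^{(1)}-gy$, and by $\cG^0$ the connected component of $\cG$ containing the zero section. For an $R$-algebra $R'$ and $y\in\cG(R')$ we set
\begin{equation}\label{eq fy}
f_y\coloneqq(\beta\mathbf v)y=\mathbf vgy=\mathbf vy^{(1)}\in W\otimes_RR'.
\end{equation}
\end{Def}

The scheme $\cG^0$ is finite \'etale over $\cP$. In particular it is smooth over $Y$, affine and integral.

\begin{lemma}\label{lemma eigen}
If $R'$ is finite \'etale over $R$ and $y\in\cG(R')$, then $f_y$ is an eigenform.
\end{lemma}

\begin{proof}
By \eqref{eq fy}, $\beta f_y=\sum_j\beta(y_j^qv_j)=\sum_jy_j\beta v_j=f_y$.
\end{proof}

\begin{lemma}\label{lemma generic}
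Let $y$ be the tautological point of $\cG^0$. Then $\lambda(f_y)\neq0$ for all $\lambda\in V^\vee\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $T$ be the $F$-vector space of the $R$-linear maps $\mu:W\to F$ such that the function $\mu(f_y)=\sum_j\mu(\beta v_j)y_j$ vanishes on the generic fibre $\cG^0_F$. Let $\ol F$ be an algebraic closure of $F$. Then $\ol T\coloneqq T\otimes_F\ol F$ is the analogous space over $\ol F$.

Let $\mu\in\ol T$. By \eqref{eq fy}, the function $\sum_j\mu(v_j)y_j^q$ vanishes on $\cG^0_{\ol F}$. This scheme is reduced, so the linear form $\sum_j\mu(v_j)^{1/q}y_j$ vanishes on it, and hence on its tangent space at $0$. That tangent space is $g^{-1}P\otimes_R\ol F$, which is the space of linear relations among the $\beta v_j$. So there is a unique $R$-linear map $\mu':W\to\ol F$ such that
\begin{equation}\label{eq mu}
\mu(v_j)=\mu'(\beta v_j)^q\quad\text{for all }j,
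\end{equation}
and $\mu'\in\ol T$. The map $\mu\mapsto\mu'$ is an injective $q^{-1}$-linear endomorphism of $\ol T$, hence it is bijective. By \eqref{eq mu}, its inverse sends $T$ to $T$.

Now let $\nu\in T$. Applying this inverse $e$ times, we find $\mu\in T$ such that $\mu(v)=\nu(\beta^ev)^{q^e}$ for all $v\in B$. If $v$ and $sv$ both belong to $B$, we get the following identity in $F$:
\[
s\cdot\nu(\beta^ev)^{q^e}=\nu(\beta^e(sv))^{q^e}.
\]
Since $s\notin F^p$, this forces $\nu(\beta^ev)=0$.

Given $\lambda\neq0$, take $v$ as in Proposition \ref{prop finite}(ii). Choose an $R$-linear map $\eta:Q_K\otimes_{A_K}\cD\to F$ with $\eta(\lambda(\beta^ev))\neq0$. By the previous paragraph, the restriction of $\eta\circ\lambda$ to $W$ is not in $T$. Hence $\lambda(f_y)\neq0$.
\end{proof}

\subsection{Choice of the cover}

Pulling back $\cG^0\to\cP$ along a section of $\cP$ gives a finite \'etale cover of $Y$ with an eigenform. We now choose the section.

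\begin{prop}\label{prop cover}
Assume that $Y$ is geometrically connected. There is a geometrically connected finite \'etale cover $Y'\to Y$ which carries a nondegenerate eigenform with values in $V$.
\end{prop}

\begin{proof}
Let $\ol K$ be an algebraic closure of $K$. The component of $\cG_{\ol K}$ which contains the zero section is Galois stable, so $\cG^0$ is geometrically irreducible.

Call a closed point $z\in\cG^0$ \emph{good} if its images in $\cP$ and in $Y$ have the same residue field. The field $K$ is infinite, so good points are dense in $\cG^0$, even after removing finitely many fibres over $Y$. For each $z$, the set
\[
V^\vee_z\coloneqq\{\lambda\in V^\vee\mid\lambda(f_z)=0\}
\]
is a $Q_K$-subspace. For $\lambda\neq0$, Lemma \ref{lemma generic} says that $\lambda(f_y)$ is a nonzero element of a projective module over $\cO(\cG^0)\otimes_KQ_K$. Expanding it in a $K$-basis of $Q_K$, we see that $\lambda\notin V^\vee_z$ for all closed points $z$ in a dense open set. By induction on the dimension, we find good points $z_1,\dots,z_l$, with distinct images $x_1,\dots,x_l$ in $Y$, such that $\bigcap_iV^\vee_{z_i}=0$.

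Pick one more closed point $x_0\in Y$. By the Chinese remainder theorem there is $c_0\in P$ which vanishes at $x_0$ and passes through the images of $z_1,\dots,z_l$ in $\cP$. Let $I\subseteq R$ be the ideal of $\{x_0,\dots,x_l\}$, and let $c_1,\dots,c_b$ generate $IP$. Consider the morphism
\[
Y\times_K\Aff^b_K\to\cP,\qquad(x,u)\mapsto c_0(x)+\sum_{i=1}^bu_ic_i(x),
\]
and let $\cY$ be the pullback of $\cG^0$. It is finite \'etale over $Y\times_K\Aff^b_K$. For $u\in K^b$, the fibre $\cY_u$ is a finite \'etale cover of $Y$, and it is a closed subscheme of $\cG^0$ containing $z_1,\dots,z_l$. By Lemma \ref{lemma eigen} and the choice of the $z_i$, it carries a nondegenerate eigenform.

It remains to find $u$ such that $\cY_u$ is geometrically connected. Over $Y\setminus\{x_0,\dots,x_l\}$ the $c_i$ generate $\cP$, so there $\cY\to\cG^0$ is a bundle of affine spaces. This part of $\cY$ is dense, hence $\cY$ is geometrically irreducible. Moreover, a $\ol K$-point above $x_0$, together with $y=0$, defines a section of $\cY_{\ol K}\to\Aff^b_{\ol K}$. The generic fibre of this morphism is connected and has a rational point, so it is geometrically connected. The same then holds for the fibres over a dense open subset of $\Aff^b_K$ (see \cite[9.7.7]{EGA}), and this subset has a $K$-point.
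\end{proof}

\begin{teo}\label{teo main}
Let $K$ be a perfect field with an injective $\F_q$-algebra homomorphism $A\to K$. Let $Y$ be a smooth, geometrically connected affine curve over $K$, with a Drinfeld module of rank $r$ whose Kodaira--Spencer class is nonzero. For $k\geq0$ and a $\tau$-space $V$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ is effective and has weight at most $k/r$;
\item[(b)] $V$ is a quotient of $S_k(Y')$ for some geometrically connected finite \'etale cover $Y'\to Y$;
\item[(c)] $V$ is a subquotient of $S_k(Y')$ for some finite \'etale cover $Y'\to Y$.
\end{enumerate}
This applies, with $r=2$, to every Drinfeld modular curve over $K$.
\end{teo}

\begin{proof}
Propositions \ref{prop cover} and \ref{prop residue} show that (a) implies (b), which clearly implies (c). Proposition \ref{prop necessary} and Remark \ref{oss weight} show that (c) implies (a). The last sentence follows from Remark \ref{oss KS}.
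\end{proof}

\section{Applications}\label{sec applications}

\subsection{Anderson motives and Drinfeld modules}

\begin{cor}\label{cor all}
Let $Y$ be a Drinfeld modular curve over a perfect field $K\supseteq Q$, and let $M$ be a $\tau$-module over $K$, for example an effective Anderson $A$-motive. For every sufficiently large $k$, there is a geometrically connected finite \'etale cover $Y'\to Y$ such that $M\otimes_{A_K}Q_K$ is a quotient of $S_k(Y')$.

For the motive of a Drinfeld module, one can take any $k\geq1$ if the rank is at least $2$, and any $k\geq2$ if the rank is $1$.
\end{cor}

\begin{proof}
Apply Theorem \ref{teo main}, with the bounds on the weight given by Remark \ref{oss weight} and Theorem \ref{teo Drinfeld}.
\end{proof}

\begin{oss}
The corollary puts no condition on the support of $M/\tau M$. For instance, $S_1(Y')$ can have as a quotient the motive of a Drinfeld module of rank $3$ whose characteristic map $A\to K$ is unrelated to $\iota$. So the cohomology of a family of pure $A$-motives need not remember the characteristic of the family, and its weights are only bounded from above.
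\end{oss}

\subsection{Euler factors of Goss $L$-functions}

For a $\tau$-module $M$ over a finite field, $M\otimes_AQ$ is a finite-dimensional $Q$-vector space on which $\tau$ acts linearly. We set
\[
P(M,T)\coloneqq\det\nolimits_Q(1-T\tau\mid M\otimes_AQ).
\]
If $M$ is an $A$-motive over a global field, the inverses of the polynomials $P(M_v,T)$ attached to its good reductions are the Euler factors from which its Goss $L$-function is built.

For a smooth affine curve $Y'$ over a finite field, carrying a Drinfeld module with motive $\cM$, we set
\[
L_k(Y',T)\coloneqq\prod_yP(\Sym^k\cM_y,T)^{-1},
\]
where $y$ runs over the closed points. The trace formula of Anderson and B\"ockle--Pink (\cite{And00}, \cite[Ch.~9]{BP09}) states that
\begin{equation}\label{eq trace}
L_k(Y',T)=\det\nolimits_Q(1-T\tau\mid S_k(Y')).
\end{equation}
In particular, $L_k(Y',T)$ is a polynomial.

\begin{teo}\label{teo L}
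Let $K_0$ be a finite extension of $Q$. Let $Y$ be a Drinfeld modular curve over $K_0$, and let $M$ be an effective $A$-motive over $K_0$ of weight at most $k/2$. There is a geometrically connected finite \'etale cover $Y'\to Y$ over $K_0$ such that, for almost all places $v$ of $K_0$,
\[
P(M_v,T)\quad\text{divides}\quad L_k(Y'_v,T)\quad\text{in }Q[T].
\]
\end{teo}

\begin{proof}
Let $K$ be the perfection of $K_0$, and let $V$ be the $\tau$-space of $M$ over $K$. Proposition \ref{prop cover} gives a cover of $Y_K$ with a nondegenerate eigenform $f$. Finite \'etale covers are insensitive to purely inseparable extensions, so this cover comes from a cover $Y'$ of $Y$.

Let $m_1,\dots,m_n\in M$ be a basis of $V$. Write $\tau m_i=\sum_jb_{ji}m_j$ and $f=\sum_im_i\otimes f_i$. That $f$ is a nondegenerate eigenform means that the $f_i\in Q_K\otimes_{A_K}\cD(Y'_K)$ are linearly independent over $Q_K$ and satisfy
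\begin{equation}\label{eq reduce}
\kappa f_j=\sum_i\sigma^{-1}(b_{ji})f_i.
\end{equation}
Spread out $Y'$, $\phi$ and $M$ over a ring of $S$-integers $\cO\subseteq K_0$. After enlarging $S$, the $f_i$ and the $b_{ji}$ are defined over the perfection $\cO^{\mathrm{perf}}$, up to a common denominator in $\cO^{\mathrm{perf}}\otimes A$. The rings $\cO$ and $\cO^{\mathrm{perf}}$ have the same residue fields.

For almost all $v$ the denominator has nonzero reduction, the $m_i$ reduce to a basis, and the $f_i$ remain linearly independent. The Cartier operator commutes with reduction, so \eqref{eq reduce} is preserved. We obtain a nondegenerate eigenform on $Y'_v$ with values in $M_v\otimes_AQ$. Proposition \ref{prop residue} does not require $\iota$ to be injective, so $M_v\otimes_AQ$ is a quotient of $S_k(Y'_v)$. We conclude by \eqref{eq trace}.
\end{proof}

\subsection{Explicit computation in genus $0$}

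Assume $A=\F_q[t]$ and $q\geq3$, and set $\theta\coloneqq\iota(t)$. Let $R=K[s]$ and $\phi_t=\theta+s\tau+\tau^2$. This family classifies Drinfeld modules of rank $2$ together with a coordinate in which the leading coefficient is $1$, so $\Spec R$ is finite \'etale over the moduli stack.

For a finite \'etale cover $Y'$ and $c\gg0$, the operator $\phi_t$ on $F'$ preserves $R'$ and $\m^c$. Hence it acts on the finite-dimensional $K$-vector space
\[
J\coloneqq F'/(R'+\m^c),
\]
and makes it into an Anderson module, which plays the role of a generalized Jacobian. In this situation the method of Section \ref{sec eigen} can be applied directly to Anderson modules. For a matrix $G$, we write $G^{(i)}$ for the matrix of the $q^i$-th powers of its entries.

\begin{prop}\label{prop explicit}
Let $\psi_t=\theta+G_1\tau+G_2\tau^2$, with $G_1,G_2\in\Mat_{d\times d}(K)$. The following equations, in two columns $y,z$ of $d$ variables each, define a finite \'etale cover $Y'$ of $\Spec K[s]$ of degree $q^{4d}$:
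\[
y=y^{(2)}+s^{q-2}G_1y^{(1)}+s^{q-1}z^{(1)},\qquad z=z^{(2)}+s^{q-1}G_2^{(-1)}y^{(1)}.
\]
For $c\gg0$, the formula $\rho(x)\coloneqq\Res(xy\,ds)$ defines a surjective $K$-linear map $\rho:J\to K^d$ such that $\rho\circ\phi_t=\psi_t\circ\rho$.
\end{prop}

\begin{proof}
The terms of highest degree in the equations are the $y_i^{q^2}$ and the $z_i^{q^2}$. Hence the monomials with all exponents less than $q^2$ form an $R$-basis of $R'$. The Jacobian matrix is the identity, so the cover is \'etale.

Set $f\coloneqq y\,ds$. Since $q\geq3$, the operator $C$ kills $s^ids$ for $i\in\{0,1,q-2,q\}$, while $C(s^{q-1}ds)=ds$. The equations give
\[
C(sf)=G_1^{(-1)}f,\qquad C(f)=z\,ds,\qquad C^2(f)=G_2^{(-2)}f.
\]
As in the proof of Proposition \ref{prop residue}, $\rho$ vanishes on $R'+\m^c$ for $c\gg0$. It is surjective because the entries of $f$ are linearly independent over $K$. Finally, for all $x\in F'$:
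\begin{align*}
\rho(\phi_tx)&=\theta\Res(xf)+\Res(x^qsf)+\Res(x^{q^2}f)\\
&=\theta\rho(x)+\Res(x\,C(sf))^{(1)}+\Res(x\,C^2(f))^{(2)}\\
&=\theta\rho(x)+G_1\rho(x)^{(1)}+G_2\rho(x)^{(2)}=\psi_t(\rho(x)).\qedhere
\end{align*}
\end{proof}

\begin{oss}
For $d=1$, let the adjoint of $\phi$ act on differential forms by
\[
\phi_t^*(\omega)=\theta\omega+C(s\omega)+C^2(\omega).
\]
The identities above say that $\phi_t^*(cf)=\psi_t^*(c)f$ for all $c\in K$. In other words, the line spanned by $f$ is a copy of the adjoint Drinfeld module $\psi^*$ of \cite{Poo96,Fer25} inside the adjoint of the universal family.
\end{oss}

\begin{thebibliography}{99}

\bibitem{And86} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem{And00} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{BaP26} A. Bassil and M. Papanikolas, \emph{Dual Gauss--Thakur sums for Drinfeld modules}, arXiv:2611.24675 (2026).

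\bibitem{Bel79} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem{BB11} M. Blickle and G. B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

\bibitem{BS97} A. Blum and U. Stuhler, \emph{Drinfeld modules and elliptic sheaves}, in: Vector bundles on curves, new directions, Lecture Notes in Math. 1649, Springer, 1997.

\bibitem{Boe02} G. B\"ockle, \emph{An Eichler--Shimura isomorphism over function fields between Drinfeld modular forms and cohomology classes of crystals}, preprint, 2002.

\bibitem{BP09} G. B\"ockle and R. Pink, \emph{Cohomological theory of crystals over function fields}, EMS Tracts in Mathematics 9, European Mathematical Society, 2009.

\bibitem{Dri77} V.~G. Drinfeld, \emph{Commutative subrings of certain noncommutative rings}, Funct. Anal. Appl. \textbf{11} (1977), 9--12.

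\bibitem{Fer25} G.~H. Ferraro, \emph{A duality result about special functions for Drinfeld modules of arbitrary rank}, Res. Math. Sci. (2025), doi:10.1007/s40687-025-00506-w.

\bibitem{GG26} O. Gezmi\c{s} and N. Green, \emph{Mellin transform formulas for Anderson modules and hints of modularity}, arXiv:2608.03326 (2026).

\bibitem{Gos02} D. Goss, \emph{Can a Drinfeld module be modular?}, J. Ramanujan Math. Soc. \textbf{17} (2002), 221--260.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{HJ20} U. Hartl and A.-K. Juschka, \emph{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, in: $t$-motives: Hodge structures, transcendence and other motivic aspects, European Mathematical Society, 2020.

\bibitem{Nor94} M.~V. Nori, \emph{Unramified coverings of the affine line in positive characteristic}, in: Algebraic geometry and its applications, Springer, 1994, 209--212.

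\bibitem{Poo96} B. Poonen, \emph{Fractional power series and pairings on Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996), 783--812.

\bibitem{Sch85} A.~J. Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. \textbf{79} (1985), 49--77.

\end{thebibliography}
\end{document}
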